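\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\co}{\mathrel{\triangle}}

\title{\sc The spherical metric of a $C^*$-algebra beyond $\pi/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
Andruchow, Corach and Stojanoff described the spherical metric $d_r$ of the projective spaces of a $C^*$-algebra, and its minimal geodesics, at distances less than $\pi/2$. We treat all distances, with no hypothesis on the algebra. We give an exact formula for $d_r(p,q)$ in terms of projectivities, and show that $\sin^2 d_r(p,q)$ always lies in the spectrum of $(p-q)^2$. In every sphere centered at $p$, the points joined to $p$ by a curve of minimal length are dense. Density cannot be replaced by existence at any radius $\ge\pi/2$. Every geodesic ceases to be minimal exactly at length $\pi/2$, and we determine when two points are joined by a minimal geodesic and when it is unique.
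\end{quote}

\section{Introduction}

Let $A$ be a unital $C^*$-algebra and $P$ its space of selfadjoint projections. For $p,q\in P$, let $d_r(p,q)$ be the infimum of the lengths, in the norm of $A$, of the curves in $P$ from $p$ to $q$. In \cite{ACS} the projective space of $A$ determined by $p$ is identified with the set of projections equivalent to $p$, and $d_r$ becomes its spherical metric. The main result of \cite{ACS} on this metric (Theorem 3.5 and Proposition 3.7 there, which build on \cite{PR}, \cite{Ph} and \cite{Br}) says that $d_r(p,q)<\pi/2$ if and only if $\|p-q\|<1$, and that in this case
\begin{equation}\label{local}
d_r(p,q)=\arcsin\|p-q\|
\end{equation}
and exactly one minimal geodesic joins $p$ and $q$.

Later and related work on the case $\|p-q\|=1$ concerns particular algebras. Brown \cite{Br} showed that in $\mathcal B(H)$ the distance can then take any value in $[\pi/2,\pi]$, and determined when a minimal curve exists. Phillips \cite{Ph} and Zhang \cite{Z} bounded the diameter of the components of $P$ for several classes of algebras, and Phillips showed that there is no bound in general. Andruchow characterized the pairs joined by a minimal geodesic in the Calkin algebra \cite{A1} and in von Neumann algebras \cite{A2}. Andruchow, Larotonda and Recht \cite{ALR} proved that geodesics are not minimal past $\pi/2$ if $A$ has real rank zero, or if $p$ has finite rank or corank.

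Here $A$, $p$ and $q$ are arbitrary. Put $p^\perp=1-p$ and $H_p=p^\perp Ap$. For $g$ invertible, the projectivity $T_g$ sends $q$ to the projection onto the range of $gq$. We prove (Theorem \ref{formula}) that
$$
d_r(p,q)=\inf\Big\{\frac{k\pi}2+\arctan\|x_k\| \ :\ q=T_{(1+x_k)\cdots(1+x_1)(1+x_0)}(p)\Big\},
$$
where $k\ge0$ and the $x_j$ lie alternately in $H_p$ and $H_{p^\perp}$. For distances in $[\pi/2,\pi)$ this takes the closed form $d_r(p,q)=\pi/2+\arcsin\alpha$, where $\alpha$ is the distance from $pq$ to the invertible elements of $pAq$ (Corollary \ref{alpha}).

We then show that $d_r$ obeys a spectral mapping theorem: if a monotone function $f$ is applied to the angles between $p$ and $q$, the distance $d_r(p,q)$ changes into $f(d_r(p,q))$. It follows that, whenever the distance is finite,
$$
\sin^2 d_r(p,q)\in\sigma\big((p-q)^2\big)
$$
(Theorem \ref{spectral}). This is the form in which (\ref{local}) holds at all distances.

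The same argument produces minimal curves. For every $R$, the projections joined to $p$ by a minimal curve are dense in the sphere $\{q:d_r(p,q)=R\}$, and the curve can be taken to consist of $\lceil 2R/\pi\rceil$ geodesic arcs. A one-sided spectral gap ensures that $q$ itself has such a curve (Theorem \ref{dense}). This is an analogue of Ekeland's Hopf--Rinow theorem for Hilbert manifolds \cite{E}, with a different proof. The full Hopf--Rinow statement is false at every distance not covered by \cite{ACS}: for each $R\ge\pi/2$ there is a pair at distance $R$ with no minimal curve (Theorem \ref{counter}).

For geodesics the answer is complete (Theorem \ref{geod}). A geodesic is minimal if and only if its length is at most $\pi/2$, and the minimal geodesics from $p$ to $q$ correspond to the polar decompositions of $qp$ inside $A$. For minimal curves which are not geodesics, our condition on a given pair is sufficient, and we do not have a necessary and sufficient one.

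Two ideas are borrowed. The description of chains of complementary points by elementary matrices comes from the projective line over a ring, see Blunck and Havlicek \cite{BH}. Corollary \ref{alpha} and Lemma \ref{key} adapt the technique of R\o rdam \cite{R} and Pedersen \cite{Pe}, in which an invertible approximant of an element is corrected so as to agree with it on a spectral subspace.

\section{Projectivities and the spherical metric.}

We write $d=d_r$, with $d=\infty$ between different components of $P$, and $\eps_p=2p-1$. We suppose $A\subseteq\mathcal B(H)$. The geodesics starting at $p$ are the curves $e^{tz}pe^{-tz}$, $t\in[0,1]$, where $z^*=-z$ and $z\eps_p=-\eps_pz$. Such a curve has length $\|z\|$. A curve is \emph{minimal} if its length equals the distance between its endpoints. The projection $T_g(q)$ is characterized by $T_g(q)A=gqA$, and $T_{gh}=T_gT_h$.

\begin{rem}\label{known}
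Besides (\ref{local}), we use the following known facts (see \cite{PR} and Sections 3, 4 and 6 of \cite{ACS}).
\begin{enumerate}
\item Geodesics of length at most $\pi/2$ are minimal.
\item $d(p,q)<\pi/2$ if and only if $q$ is a graph over $p$, that is, $q=T_{1+x}(p)$ with $x\in H_p$. In this case $d(p,q)=\arctan\|x\|$ and $\|p^\perp q\|=\|p-q\|$.
\item $d(p^\perp,q^\perp)=d(p,q)$. If $d(p,q)<s+t$ with $s,t>0$, there is $r\in P$ with $d(p,r)<s$ and $d(r,q)<t$. Both are immediate from the definition of $d$.
\end{enumerate}
\end{rem}

\begin{fed}
Fix $p\in P$. Put $e_k=p$ for $k$ even and $e_k=p^\perp$ for $k$ odd. Put $B_0=\{p\}$ and $B_k=\{q\in P:d(p,q)<k\pi/2\}$ for $k\ge1$.
\end{fed}

\begin{lem}\label{balls}
Let $k\ge0$ and $0<\theta\le\pi/2$.
\begin{enumerate}
\item If $T_g(e_k)=e_k$, then $T_g(B_k)=B_k$.
\item $d(p,q)<k\pi/2+\theta$ if and only if $q=T_{1+x}(r)$ for some $r\in B_k$ and $x\in H_{e_k}$ with $\arctan\|x\|<\theta$.
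\end{enumerate}
\end{lem}

\begin{proof}
Write $r\co s$ if $A=rA\oplus sA$. Projectivities preserve this relation. The idempotents with kernel $rA$ are the elements $r^\perp+x$ with $x\in H_{r^\perp}$. Hence, by Remark \ref{known},
$$
r\co s\iff d(r^\perp,s)<\pi/2\iff d(r,s^\perp)<\pi/2 .
$$
Write $r\co_k s$ if there is a chain $r=r_0\co r_1\co\cdots\co r_k=s$; thus $\co_0$ is equality.

For $k\ge1$, $d(p',q)<k\pi/2$ if and only if there are projections $p'=p_0,\dots,p_k=q$ with consecutive distances less than $\pi/2$. Replace $p_j$ by $p_j^\perp$ whenever $k-j$ is odd. The condition becomes $p'\co_kq$ if $k$ is even, and $p'^\perp\co_kq$ if $k$ is odd. In particular $B_k=\{q:e_k\co_kq\}$ for all $k\ge0$, which proves 1.

It also follows that $d(p,q)<k\pi/2+\theta$ if and only if $e'\co_kq$ for some $e'$ with $d(e_k,e')<\theta$. These $e'$ are the projections $T_{1+x}(e_k)$ with $x\in H_{e_k}$ and $\arctan\|x\|<\theta$. Since $(1+x)^{-1}=1-x$, the relation $e'\co_kq$ means that $T_{1-x}(q)\in B_k$.
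\end{proof}

\begin{teo}\label{formula}
For all $p,q\in P$, with $\inf\emptyset=\infty$,
$$
d(p,q)=\inf\Big\{\frac{k\pi}2+\arctan\|x_k\| \ :\ k\ge0,\ x_j\in H_{e_j},\ q=T_{(1+x_k)\cdots(1+x_0)}(p)\Big\}.
$$
\end{teo}

\begin{proof}
By Lemma \ref{balls} with $\theta=\pi/2$, $B_{k+1}=\{T_{1+x}(r):r\in B_k,\ x\in H_{e_k}\}$. So $B_k$ consists of the points $T_{(1+x_{k-1})\cdots(1+x_0)}(p)$. Applying the lemma once more, $d(p,q)<k\pi/2+\theta$ if and only if $q=T_{(1+x_k)\cdots(1+x_0)}(p)$ with $\arctan\|x_k\|<\theta$.
\end{proof}

Let $G(q,p)$ be the set of $y\in pAq$ for which there is $y'\in qAp$ with $yy'=p$ and $y'y=q$. Let $\alpha(pq)$ be the distance from $pq$ to $G(q,p)$, which is $\infty$ if this set is empty.

\begin{cor}\label{alpha}
Suppose that $\|p-q\|=1$. Then $d(p,q)<\pi$ if and only if $\alpha(pq)<1$, and in this case
$$
d(p,q)=\frac\pi2+\arcsin\alpha(pq).
$$
\end{cor}

\begin{proof}
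Let $0<\theta<\pi/2$ and $a=pq$. Since $d(p,q)\ge\pi/2$, it suffices to show that
$$
\alpha(a)<\sin\theta\ \Longrightarrow\ d(p,q)<\pi/2+\theta\ \Longrightarrow\ \alpha(a)\le\sin\theta .
$$
Let $y\in G(q,p)$ with $\|y-a\|<\sin\theta$, and put $w=y+p^\perp q$. Then $wA=wy'A$ and $wy'\in p+H_p$, so $wA=rA$ for a projection $r$ with $d(p,r)<\pi/2$. As $\|w-q\|<1$, $qw$ is invertible in $qAq$, and $r$ is also a graph over $q$. Therefore
$$
\|q-r\|=\|r^\perp q\|=\|r^\perp(q-w)\|<\sin\theta ,
$$
and $d(p,q)<\pi/2+\theta$.

Now suppose that $d(p,q)<\pi/2+\theta$. By Lemma \ref{balls}, there is $x\in pAp^\perp$ with $\|x\|<\tan\theta$ such that $T_{1-x}(q)$ is a graph over $p$. Hence $y=p(1-x)q=a-xq$ lies in $G(q,p)$. Choose $\theta_0<\theta$ with $\tan\theta_0>\|x\|$. Choose a continuous $\psi$ with $0\le t^2\psi(t)\le1$, with $\psi(t)=0$ for $t\le\sin\theta_0$ and $\psi(t)=t^{-2}$ for $t\ge\sin\theta$. Put $N=xq\,\psi(|a|)a^*\in pAp$. Since $|p^\perp q|^2=q-|a|^2$, we have $\|N\|\le\|x\|\cot\theta_0<1$.

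Let $\varphi(t)=\max(0,1-t^{-1}\sin\theta)$, with $\varphi(0)=0$. Then $y\varphi(|a|)=(p-N)a\varphi(|a|)$, so that
$$
a\varphi(|a|)=\lim_{\delta\downarrow0}\,(p-N)^{-1}y\,\big(\varphi(|a|)+\delta q\big)
$$
is in the closure of $G(q,p)$. Finally, $\|a-a\varphi(|a|)\|\le\sin\theta$.
\end{proof}

\section{Deformations of the angle.}

For $q\in P$ consider the unitary $W_q=\eps_q\eps_p$. It satisfies $\eps_pW_q\eps_p=W_q^*$ and $4(p-q)^2=2-W_q-W_q^*$. The set of \emph{angles} between $p$ and $q$ is
$$
\Sigma(p,q)=\{t\in\R:e^{2it}\in\sigma(W_q)\}=\{t\in\R:\sin^2t\in\sigma((p-q)^2)\}.
$$
It is closed, symmetric and $\pi$-periodic.

\begin{fed}
Let $\F$ be the set of continuous, nondecreasing, odd functions $f:\R\to\R$ with $f(t+\pi)=f(t)+\pi$. For $f\in\F$ define $\hat f$ on the unit circle by $\hat f(e^{2it})=e^{2if(t)}$. Since $\eps_p\hat f(W_q)\eps_p=\hat f(W_q)^*$, the unitary $\hat f(W_q)\eps_p$ is selfadjoint. We define $q_f\in P$ by
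$$
\eps_{q_f}=\hat f(W_q)\,\eps_p .
$$
\end{fed}

Each $f\in\F$ fixes the multiples of $\pi/2$. For any $k$, every continuous nondecreasing self-map of $I_k=[k\pi/2,(k+1)\pi/2]$ fixing the endpoints extends uniquely to an element of $\F$. Clearly $q_f\in C^*(1,p,q)$ and $(q_f)_h=q_{h\circ f}$. Also $q_f=q$ if $f$ is the identity on $\Sigma(p,q)$.

\begin{lem}\label{radial}
If $f,h\in\F$, then $q_h$ and $q_f$ are joined by a geodesic of length at most $\|f-h\|_\infty$.
\end{lem}

\begin{proof}
Put $\varphi(e^{2it})=f(t)-h(t)$ and $z=i\varphi(W_q)$. As $f-h$ is odd, $z$ anticommutes with $\eps_p$, hence with $\eps_{q_h}$. Thus $e^z\eps_{q_h}e^{-z}=e^{2z}\hat h(W_q)\eps_p=\eps_{q_f}$.
\end{proof}

The next lemma is the main step. It undoes an elementary projectivity of small norm wherever the angle is large.

\begin{lem}\label{key}
Let $e,q\in P$, $0<\theta<\pi/2$ and $x\in H_e$ with $\|x\|<\tan\theta$. Let $E\in\mathcal B(H)$ be the spectral projection of $\Theta=\arcsin|e-q|$ for $[0,\theta]$. There is an invertible $g\in A$, commuting with $e$, such that $r=T_{g(1+x)}(q)$ satisfies
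$$
rE=Er,\qquad r(1-E)=q(1-E),\qquad \|(r-e)E\|\le\sin\theta .
$$
\end{lem}

\begin{proof}
The element $\Theta$ commutes with $e$ and $q$. For $a=eq$ and $b=e^\perp q$ we have
$$
a^*a=q\cos^2\Theta,\quad aa^*=e\cos^2\Theta,\quad b^*b=q\sin^2\Theta,\quad bb^*=e^\perp\sin^2\Theta .
$$
Choose $\theta_0<\theta_1<\theta_2<\theta$ with $\tan\theta_0>\|x\|$. For $j=1,2$ let $\chi_j$ be a continuous function with values in $[0,1]$, equal to $0$ on $[0,\theta_{j-1}]$ and to $1$ on $[\theta_j,\pi/2]$. Put $\psi_j=\chi_j/\sin^2$. All functions below are evaluated at $\Theta$. We transform the right ideal $(1+x)qA=(q+xa)A$ in four steps.

\emph{Step 1.} Let $N=xa\psi_1b^*\in e^\perp Ae^\perp$. Then $\|N\|\le\|x\|\cot\theta_0<1$ and $Nq=Nb=xa\chi_1$. With $g_1=(1+N)^{-1}$ we get
$$
g_1(q+xa)=q+y,\qquad y=g_1xa(1-\chi_1)\in e^\perp Aq .
$$
Note that $y\psi_2=0$.

\emph{Step 2.} Let $n=\psi_2b^*y\in qAq$. Then $yn=0$ and $n^2=0$, so $q-n$ is invertible in $qAq$. Also $e^\perp n=b\psi_2b^*y=\chi_2y$. Therefore $(q+y)A$ is generated by
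$$
(q+y)(q-n)=q+y_1-en,\qquad y_1=(1-\chi_2)y .
$$

\emph{Step 3.} Let $\omega$ be continuous and equal to $\cos^{-2}$ on $[0,\theta_1]$. Then $y\omega a^*a=y$, and so $n\omega a^*a=n$. The element $N'=en\omega a^*\in eAe$ satisfies $N'q=N'a=en$ and $N'en=N'an=en^2=0$. Hence $N'^2=0$, and $g_2=1+N'$ is invertible. Since $N'y_1=0$,
$$
g_2(q+y_1-en)=q+y_1 .
$$
If $E_2$ is the spectral projection of $\Theta$ for $[0,\theta_2]$, then $y_1=E_2y_1E_2$.

\emph{Step 4.} Let $0<\delta\le1$. Let $\rho$ be continuous with values in $[\delta,1]$, equal to $\delta$ on $[0,\theta_2]$ and to $1$ on $[\theta,\pi/2]$. Put $g_3=e+\rho e^\perp$ and $g=g_3g_2g_1$. Then $g$ commutes with $e$, and $r$ is the range projection of
$$
w=g_3(q+y_1)=a+\rho b+\delta y_1 .
$$
Now $w$ commutes with $E_2$ and $E$, hence so does $r$. As $w(1-E)=q(1-E)$, we get $r(1-E)=q(1-E)$.

The operator $a$ maps $qEH$ bijectively onto $eEH$, so $rEH$ is the graph over $eEH$ of $(\rho b+\delta y_1)a^{-1}$. This operator is reduced by $E_2$. On $e(E-E_2)H$ it equals $\rho ba^{-1}$, whose norm is at most $\tan\theta$. On $eE_2H$ its norm is at most $\delta\|b+y_1\|/\cos\theta_2$, which is at most $\tan\theta$ if $\delta$ is small. Hence $\|(r-e)E\|\le\sin\theta$.
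\end{proof}

\begin{cor}\label{cut}
Let $k\ge0$, $0<\theta<\pi/2$ and $J=[k\pi/2-\theta,k\pi/2+\theta]$. If $d(p,q)<k\pi/2+\theta$, there is $r\in B_k$ such that $r_h=q_h$ for every $h\in\F$ which is constant on $J$. If moreover $J\cap\Sigma(p,q)=\emptyset$, then $q\in B_k$.
\end{cor}

\begin{proof}
Let $e=e_k$. By item 2 of Lemma \ref{balls}, $T_{1+x}(q)\in B_k$ for some $x\in H_e$ with $\|x\|<\tan\theta$. Take $g$, $r$ and $E$ from Lemma \ref{key}. By item 1 of Lemma \ref{balls}, $r\in B_k$.

The unitaries $W_q$ and $W_r$ commute with $E$ and agree on $(1-E)H$. On $EH$, both are within $2\sin\theta$ of $\eps_e\eps_p=(-1)^k$. So their spectra there lie in the arc $\{e^{2it}:t\in J\}$, on which $\hat h$ is constant. Thus $\hat h(W_q)=\hat h(W_r)$. If $J$ misses $\Sigma(p,q)$, then $E=0$ and $r=q$.
\end{proof}

By a \emph{polygon} we mean a concatenation of finitely many geodesics of length at most $\pi/2$, called its sides. A constant curve is a polygon with no sides.

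\begin{pro}\label{polygon}
If $d(p,q)<L$ and $f\in\F$, then $p$ and $q_f$ are joined by a polygon of length at most $f(L)$, with at most $\lceil2f(L)/\pi\rceil$ sides.
\end{pro}

\begin{proof}
We use induction on the integer $k\ge0$ such that $k\pi/2<L\le(k+1)\pi/2$. Decreasing $L$, we may suppose that $L=k\pi/2+\theta$ with $0<\theta<\pi/2$. Put $c=f(L)-k\pi/2\in[0,\pi/2]$. Define $h\in\F$ by its values on $I_k$:
$$
h(t)=\frac{k\pi}2\quad\hbox{if } t\le L,\qquad
h(t)=f(t)-c\,\frac{(k+1)\pi/2-t}{(k+1)\pi/2-L}\quad\hbox{if } t\ge L .
$$
Then $\|f-h\|_\infty\le c$, and $h$ is constant on $[k\pi/2-\theta,k\pi/2+\theta]$. By Corollary \ref{cut}, $q_h=r_h$ for some $r\in B_k$.

If $k=0$, then $r=p$ and $q_h=p$. If $k\ge1$, the induction hypothesis applies to $r$, $h$ and the bound $k\pi/2$. In both cases $p$ is joined to $q_h$ by a polygon of length at most $k\pi/2$ with at most $k$ sides. If $c=0$, then $q_h=q_f$. Otherwise Lemma \ref{radial} provides one more side, from $q_h$ to $q_f$, of length at most $c$.
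\end{proof}

\begin{teo}\label{spectral}
Let $p,q\in P$ with $d(p,q)<\infty$. Then
\begin{enumerate}
\item $d(p,q_f)=f(d(p,q))$ for every $f\in\F$.
\item $d(p,q)\in\Sigma(p,q)$, that is, $\sin^2d(p,q)\in\sigma((p-q)^2)$.
\end{enumerate}
\end{teo}

\begin{proof}
Let $R=d(p,q)$. Letting $L\downarrow R$ in Proposition \ref{polygon} gives $d(p,q_f)\le f(R)$. If $f$ is strictly increasing, then $f^{-1}\in\F$, and the same inequality for $q_f$ and $f^{-1}$ gives equality. A general $f$ is the uniform limit of the strictly increasing functions $(1-1/n)f+{\rm id}/n$, so 1 follows from Lemma \ref{radial}.

Suppose that $R\notin\Sigma(p,q)$; then $R>0$. If $R$ is not a multiple of $\pi/2$, there is $f\in\F$ which is the identity on $\Sigma(p,q)$ and has $f(R)\ne R$. Then $q_f=q$, which contradicts 1. If $R=k\pi/2$, Corollary \ref{cut} with $\theta$ small gives $q\in B_k$, which is absurd.
\end{proof}

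\begin{cor}
The diameter of each component of $(P,d)$ is either infinite or an integer multiple of $\pi/2$.
\end{cor}

\begin{proof}
If $d(p,q)$ is interior to $I_k$, then $d(p,q_f)=(k+1)\pi/2$ for a suitable $f\in\F$.
\end{proof}

\section{Minimal curves and minimal geodesics.}

\begin{teo}\label{dense}
Let $p,q\in P$ with $R=d(p,q)<\infty$, and let $\eta>0$.
\begin{enumerate}
\item There is a projection $q'\in C^*(1,p,q)$, with $d(q,q')\le\eta$ and $d(p,q')=R$, which is joined to $p$ by a minimal polygon with $\lceil2R/\pi\rceil$ sides.
\item If $\Sigma(p,q)\cap(R,R+\eta)=\emptyset$, one can take $q'=q$.
\end{enumerate}
\end{teo}

\begin{proof}
Let $k\pi/2\le R<(k+1)\pi/2$. We may suppose that $R+\eta<(k+1)\pi/2$. Define $f\in\F$ on $I_k$ to be the identity outside $(R,R+\eta)$, equal to $R$ on $[R,R+\eta/2]$, and affine on $[R+\eta/2,R+\eta]$. Put $q'=q_f$. Then $d(q,q')\le\eta$ by Lemma \ref{radial}, and $d(p,q')=R$ by Theorem \ref{spectral}.

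Proposition \ref{polygon}, with $L=R+\eta/2$, gives a polygon from $p$ to $q'$ of length at most $R$, with at most $\lceil2R/\pi\rceil$ sides. It is minimal, and it cannot have fewer sides. Under the hypothesis of 2, $f$ is the identity on $\Sigma(p,q)$, so $q'=q$.
\end{proof}

\begin{rem}
If $\|p-q\|<1$, then $\Sigma(p,q)$ misses $(R,\pi-R)$, and item 2 gives the minimal geodesic of \cite{ACS}. The next theorem shows that a minimal curve of length $R$ never consists of fewer than $\lceil2R/\pi\rceil$ geodesics.
\end{rem}

\begin{teo}\label{geod}
Let $p,q\in P$.
\begin{enumerate}
\item If $p$ and $q$ are joined by a geodesic, of any length, then $d(p,q)=\arcsin\|p-q\|$. A geodesic is minimal if and only if its length is at most $\pi/2$.
\item The map $z\mapsto v=e^zp$ is a bijection from the minimal geodesics $e^{tz}pe^{-tz}$ joining $p$ to $q$ onto the set
$$
\{v\in A:\ v^*v=p,\ vv^*=q,\ qp=v|qp|\}.
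$$
\item Suppose that this set is not empty. The minimal geodesic is unique if and only if $0$ is the only $a\in pAp$ with $qa=0$. Otherwise there are infinitely many.
\end{enumerate}
\end{teo}

\begin{proof}
Write $z=x-x^*$ with $x\in H_p$, so that $\|z\|=\|x\|$. Computing functions in $pAp$, with $\sinc t=(\sin t)/t$,
$$
v=e^zp=\cos|x|+x\sinc|x|,\qquad v^*v=p,\qquad vv^*=e^zpe^{-z}.
$$

1. If $q=vv^*$, then $pq=(\cos|x|)v^*$ is the limit, as $\delta\downarrow0$, of the elements $(\cos|x|+i\delta p)v^*\in G(q,p)$. So $\alpha(pq)=0$. If $\|p-q\|=1$, Corollary \ref{alpha} gives $d(p,q)=\pi/2$; otherwise (\ref{local}) applies. Thus no geodesic longer than $\pi/2$ is minimal, and the others are minimal by Remark \ref{known}.

2. The map $x\mapsto v$ is a bijection from $\{x\in H_p:\|x\|\le\pi/2\}$ onto $\{v:v^*v=p,\ pv\ge0\}$. Indeed, its inverse is $x=p^\perp v\,(\sinc\arccos(pv))^{-1}$. If $v^*v=p$ and $vv^*=q$, then $qp=v(pv)^*$. Hence $pv\ge0$ if and only if $qp=v|qp|$, and then $pv=|qp|$.

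3. Fix $v$ in the set. Its other elements are the $vw$, with $w$ unitary in $pAp$ and $|qp|w=|qp|$, that is, $q(w-p)=0$. If no nonzero $a\in pAp$ has $qa=0$, then $w=p$. If there is such an $a$, the unitaries $w=\exp(itaa^*)$ of $pAp$, $t\in\R$, give infinitely many solutions.
\end{proof}

For von Neumann algebras, items 2 and 3 reduce to the criteria of \cite{A2}.

\section{Pairs with no minimal curve.}

Let $M$ be the set of rank one projections in $M_2(\mathbb C)$. With the metric $d$ it is a round two-sphere of diameter $\pi/2$. Fix $p\in M$. For a compact metric space $X$ and a continuous $q:X\to M$, let $d_X(q)$ be the distance from the constant $p$ to $q$ in $C(X,M_2(\mathbb C))$; put $d_\emptyset=0$. Restriction to a closed subset does not increase $d_X$, and commutes with $q\mapsto q_f$.

The unboundedness of $d_r$ is due to Phillips \cite{Ph}. We include a proof of the form we need, by a loop space argument of the kind used by Calder and Siegel \cite{CS}.

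\begin{lem}\label{large}
Every $R\ge0$ equals $d_X(q)$ for some $X$ and $q$.
\end{lem}

\begin{proof}
Since $d_X$ is continuous along paths, it suffices to find a finite value $d_X(q)\ge N\pi/2$ for each $N\ge2$. The space $\Omega M$ of loops at $p$ is connected, and $H_j(\Omega M;\Z)=\Z$ for all $j\ge0$. Choose a finite complex $K$ and a map $c:K\to\Omega M$ which is nonzero on $H_{2N}$. Let $X$ be the cone $(K\times[0,1])/(K\times\{0\})$ and put $q(\xi,t)=c(\xi)(t)$. As $X$ is contractible, $d_X(q)<\infty$.

The paths $s\mapsto c(\xi)(st)$ define a lift of $q$ to the fibration of paths starting at $p$. If $d_X(q)<N\pi/2$, there is a second lift, by broken geodesics with $N$ sides shorter than $\pi/2$. The two are homotopic through lifts, because $X$ is contractible and the fiber is connected. Restricting to $K\times\{1\}$, we find that $c$ is homotopic to a map which factors through an open subset of $M^{N-1}$. This is a manifold of dimension $2N-2$, a contradiction.
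\end{proof}

Fix $R\ge\pi/2$ and $N$ with $R/N<\pi/2$. With $m_0=p$, put
$$
Z=\{(m_1,\dots,m_N)\in M^N:\ d(m_{j-1},m_j)\le R/N\ \hbox{ for } 1\le j\le N\}.
$$
By (\ref{local}), a map $q:X\to M$ is joined to $p$ by a curve of length at most $R$ if and only if it is the last coordinate of a continuous map $X\to Z$.

\begin{lem}\label{push}
Let $m\in Z$ with $R\notin\Sigma(p,m_N)$. There are a neighborhood $O$ of $m$ in $M^N$ and a continuous map $\Phi:O\times[0,1]\to M^N$, preserving the last coordinate, such that $\Phi(\cdot,0)={\rm id}$ and
$$
\Phi\big((O\cap Z)\times[0,1]\big)\subseteq Z,\qquad \Phi\big(O\times\{1\}\big)\subseteq Z .
$$
\end{lem}

\begin{proof}
Let $\ell_j=d(m_{j-1},m_j)$, regarded as a function on $M^N$. Call $j$ active if $\ell_j=R/N$ at $m$; then $\ell_j$ is smooth near $m$. We claim that there is a tangent vector $\zeta$ at $m$, with last component zero, along which every active $\ell_j$ has negative derivative.

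Otherwise, by separation of convex sets, there are $\lambda_j\ge0$, not all zero and vanishing for inactive $j$, such that $\sum\lambda_j\ell_j$ is stationary in $m_1,\dots,m_{N-1}$. Stationarity in $m_j$ forces $\lambda_j=\lambda_{j+1}$ and, if these are positive, the absence of a corner at $m_j$. So all $j$ are active, and the $m_j$ lie along a geodesic of length $R$ from $p$ to $m_N$. Then $R\in\Sigma(p,m_N)$, contrary to the hypothesis.

In a product chart put $\Phi(m',s)=m'+s\tau\zeta$. For small $\tau>0$ and $m'$ near $m$, the active $\ell_j$ decrease with $s$ and the others stay below $R/N$. In particular all the inequalities defining $Z$ are strict at $\Phi(m,1)$. Any small enough $O$ will do.
\end{proof}

\begin{teo}\label{counter}
For every $R\ge\pi/2$ there are a compact metric space $Y$ and two projections in $C(Y,M_2(\mathbb C))$ at distance $R$ which are not joined by any curve of length $R$.
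\end{teo}

\begin{proof}
\emph{The case $R=\pi/2$.} Identify $M$ with the unit sphere of $\R^3$, with $p$ the north pole. Let $u_1,u_2,u_3$ be points of the equator with sum zero. Let $Y=\{0\}\cup\{1/n:n\ge1\}$ and $Q(0)=p^\perp$. Let $Q(1/n)\ne p^\perp$ tend to $p^\perp$ in the southern hemisphere, lying on the meridian through $u_j$ when $n\equiv j\pmod3$. On a tail of $Y$ the map $Q$ is uniformly close to $p^\perp$, and the remaining points are isolated. So $d_Y(Q)=\pi/2$.

The midpoint $m:Y\to M$ of a curve of length $\pi/2$ would satisfy $\langle m,p\rangle\ge0$ and $\langle m,Q\rangle\ge0$. This gives $\langle m(1/n),u_j\rangle\ge0$ for $n\equiv j$. Hence $m(0)$ would be a point of the equator with $\langle m(0),u_j\rangle\ge0$ for all $j$, which is impossible.

\emph{The case $R>\pi/2$: construction.} Let $k\pi/2\le R<(k+1)\pi/2$, and fix $R'$ interior to $I_k$ and $f\in\F$ with $f(R')=R$. By Lemma \ref{large} there are $X$ and $q$ with $d_X(q)=R'$.

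We may suppose that $d_{X'}(q)<R'$ for every proper closed subset $X'$. This follows from Zorn's lemma. Indeed, suppose that the distance is less than $R'$ on the intersection of a decreasing family of closed sets. The vertices of a polygon witnessing this extend to a neighborhood of the intersection, so the distance is less than $R'$ on some member of the family.

By Theorem \ref{spectral}, $d_X(q_f)=R$. There is $x_0\in X$ with $R\notin\Sigma(p,q_f(x_0))$. Otherwise $\|p-q_f(x)\|=|\sin R|$ for all $x$; then either $\|p-q_f\|<1$ or $q_f$ is the constant $p^\perp$, and in both cases $d_X(q_f)\le\pi/2$.

Let $X_n$ be the complement in $X$ of the open ball of radius $1/n$ about $x_0$, and put $R_n=d_{X_n}(q)<R'$. Choose $h_n\in\F$ with $h_n(R_n)\le k\pi/2$ and $h_n(R')=(k+1)\pi/2$. The functions $f_n=(1-1/n)f+h_n/n$ converge uniformly to $f$, and Theorem \ref{spectral} gives
\begin{equation}\label{two}
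d_{X_n}(q_{f_n})=f_n(R_n)\le R<f_n(R')=d_X(q_{f_n}).
\end{equation}
Put
$$
Y=(X\times\{0\})\cup\bigcup_{n\ge1}(X_n\times\{1/n\}),\qquad Q(x,0)=q_f(x),\quad Q(x,1/n)=q_{f_n}(x).
$$
Then $Y$ is compact, $Q$ is continuous, and $d_Y(Q)\ge d_X(q_f)=R$. On a tail of $Y$, the map $Q$ is uniformly as close as we wish to $(x,s)\mapsto q_f(x)$. On each of the finitely many remaining clopen pieces the distance is at most $R$, by (\ref{two}). Hence $d_Y(Q)=R$.

\emph{There is no curve of length $R$.} Suppose that $\Gamma:Y\to Z$ is continuous with last coordinate $Q$. Apply Lemma \ref{push} to $m=\Gamma(x_0,0)$. Choose a neighborhood $O_1\times\dots\times O_N\subseteq O$ of $m$ whose factors are closed squares in charts of $M$. There are a closed ball $V$ about $x_0$, of radius $\rho$, and $n>1/\rho$ such that
$$
\Gamma(x,1/n)\in O_1\times\dots\times O_N\quad (x\in V\cap X_n),\qquad q_{f_n}(V)\subseteq O_N .
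$$
By Tietze's theorem, $\Gamma(\cdot,1/n)$ extends from $X_n$ to a continuous $\Gamma':X\to M^N$ with last coordinate $q_{f_n}$ and $\Gamma'(V)\subseteq O$. Take a continuous $\beta:X\to[0,1]$, equal to $1$ on $X\setminus X_n$ and supported in the interior of $V$. The map equal to $\Phi(\Gamma'(x),\beta(x))$ on $V$ and to $\Gamma'(x)$ elsewhere is continuous, takes values in $Z$, and has last coordinate $q_{f_n}$. Thus $d_X(q_{f_n})\le R$, which contradicts (\ref{two}).
\end{proof}

\end{document}
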